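\documentclass[11pt,a4paper,reqno]{amsart}

\usepackage{amsmath, amsthm, amsfonts, amssymb}
\usepackage[utf8]{inputenc}
\usepackage[colorlinks, linkcolor=blue, citecolor=blue, urlcolor=blue]{hyperref}

\newcommand{\norm}[1]{\left\Vert#1\right\Vert}
\newcommand{\ap}[1]{\left\langle#1\right\rangle}
\def\R{\mathbb{R}}
\def\M{\mathcal{M}_+}
\def\P{\mathcal{P}}
\def\X{\mathcal{X}}
\def\C{\mathcal{C}}
\def\eps{\varepsilon}
\DeclareMathOperator{\Lip}{Lip}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\newcommand{\step}[1]{\medskip\noindent{\bf #1.-}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}

\title[Stability of stationary measures]{Stability of stationary measures
for selection and selection-mutation models}
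\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{selection-mutation, measure solutions, bounded Lipschitz
  distance, replicator equation, evolutionary robustness}

\subjclass[2020]{35Q92, 92D15, 91A22, 34G20}

\begin{abstract}
  We determine when evolutionary robustness of a stationary measure
  implies its stability in the bounded Lipschitz distance. For
  selection equations with an arbitrary nonlinear fitness, a robust
  measure is asymptotically stable if every point of its support is
  isolated among the traits of zero fitness, and this condition is
  optimal. For the replicator equation this leads to a solution of
  the conjecture of Oechssler and Riedel: it is true under the above
  condition, it is true in time average for every continuous payoff,
  and it is false in general, even for polynomial payoffs. For
  nondegenerate states we also prove stability, uniformly in time,
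  under small mutation rates. No symmetry or positive definiteness of
  the competition is assumed.
\end{abstract}

\maketitle

\section{Introduction}

Selection tends to concentrate a population on a few values of a
heritable trait. The stationary states of selection equations are
typically sums of Dirac masses, and those of selection-mutation
equations approach such sums as the mutation rate goes to zero
\cite{cc,ccdr,DJMR}. For this reason Ca\~nizo, Carrillo and Cuadrado
\cite{CCC} solved the Cauchy problem for these models in the space of
measures with the bounded Lipschitz distance, and proposed this
setting for the study of stability. The distance is a natural one,
since it allows two kinds of perturbation at once: the whole
population may be slightly displaced, and rare individuals of
arbitrary traits may be added. However, their continuous dependence
estimate only controls bounded time intervals. In this paper we ask
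which stationary measures withstand these perturbations for all times.

We consider the selection equation
\begin{equation}
  \label{eq:sel}
  \partial_t u = G(x,u)\, u, \qquad u(0) = u_0,
\end{equation}
where $u(t)$ is a positive measure on a compact set
$\Omega \subset \R^d$ and $G(x,u)$ is the fitness of the trait $x$ in
the population $u$. We also consider its perturbation by mutations,
\begin{equation}
  \label{eq:selmut}
  \partial_t u = \big(G(x,u) - \eps b(x)\big) u
  + \eps \int_\Omega \Gamma(\cdot,y)\, du(y).
\end{equation}
These equations contain the models in \cite[Sections 3.1 and
3.2]{CCC} and the replicator equation of evolutionary game theory. A
measure $\mu$ is called \emph{evolutionarily robust} if
\begin{equation}
  \label{eq:robust}
  D(u) := \int_\Omega G(x,u)\, d(\mu - u)(x) > 0
\end{equation}
for all $u \neq \mu$ close to $\mu$ in the bounded Lipschitz distance.

With finitely many traits, \eqref{eq:robust} is the classical notion
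of evolutionary stability. It implies asymptotic stability because
$-D$ is the time derivative of the relative entropy \cite{HS}. Bomze
\cite{Bomze} extended this argument to measures, but it says nothing
when the entropy is infinite, as it is for a Dirac mass relative to a
density. Oechssler and Riedel \cite{OR} showed that the usual
conditions of adaptive dynamics do not guarantee stability in the weak
topology, and introduced \eqref{eq:robust} to replace them. They
proved that it is sufficient for the replicator equation with a
symmetric payoff, where the mean payoff is a Lyapunov function, and
conjectured that the symmetry is not needed. Later results restrict
either the data or the interaction. They concern populations supported
near one trait \cite{ES,CH,CHR}, stronger notions of closeness
\cite{vVS,HRS}, or competition kernels with a positivity property
\cite{JR}; see also \cite{Raoul} for local stability of sums of Dirac
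masses with a scalar trait. To our knowledge the conjecture has
remained open.

We show that the answer is decided by the set $Z$ of traits with zero
fitness at $\mu$.
\begin{enumerate}
\item A robust measure is asymptotically stable if every point of its
  support is isolated in $Z$ (Theorem \ref{thm:main}). For every other
  pair $(\mu,Z)$ there is a Lipschitz fitness for which $\mu$ is robust
  and unstable (Theorem \ref{thm:optimal}).
\item For the replicator equation, every robust measure is stable and
  attracting in time average (Theorem \ref{thm:replicator}). Without
  averaging, both properties can fail for polynomial payoffs (Theorem
  \ref{thm:counter}).
\item If $\mu$ is robust in a nondegenerate sense, all solutions of
  \eqref{eq:selmut} starting in a fixed neighbourhood of $\mu$
  eventually stay within $O(\eps^{1/8})$ of it (Theorem
  \ref{thm:mutation}).
\end{enumerate}
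The last statement complements the known stability results with
mutations, which treat finitely many environmental variables
\cite{cc2}, finitely many traits \cite{ACT}, or competition which is
nearly independent of the trait that suffers it \cite{Coville,BCL};
see \cite{CG} for a recent account. We do not claim that the solutions
of \eqref{eq:selmut} converge to a steady state.

Our proofs replace the entropy relative to $\mu$ by the entropy
relative to the initial datum, which is always finite. The resulting
inequality is the no-regret property of replicator dynamics
\cite{Sorin,HSV}. It shows that the time average of the fitness stays
close to the fitness at $\mu$, on every time interval starting at
zero. Since \eqref{eq:sel} only sees this average, an unfit trait can
never exceed its initial mass, and the finite-dimensional entropy can
then be applied to the masses of the clusters. Mutations destroy this
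bound. In that case we show that each amplification of the distance to
$\mu$ uses up an amount of entropy of order $\log(1/\eps)$, and that
there is only enough entropy for a bounded number of amplifications.

Section 2 contains the abstract results: the stability theorem, its
optimality and its extension to small mutation rates. In Section 3 we
apply them to the replicator equation, give the counterexamples, and
obtain explicit criteria for the model with a competition kernel.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Stability theory}

\subsection{Robust measures}

We denote by $\M$ and $\P$ the finite positive measures and the
probability measures on $\Omega$. We write
$\ap{\psi,u} = \int \psi\,du$, and $|u| = u(\Omega)$ for $u \in \M$.
The bounded Lipschitz norm is
\begin{equation*}
  \norm{u} := \sup \{ \ap{\psi,u} \mid \norm{\psi}_{1,\infty} \leq 1 \},
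  \qquad
  \norm{\psi}_{1,\infty} := \norm{\psi}_\infty + \Lip(\psi).
\end{equation*}
It metrizes weak convergence on $\M$, and closed bounded subsets of
$\M$ are compact. Unless otherwise stated, all topological notions for
measures refer to this norm.

The state space $\X$ is either $\M$ or $\P$. We write $G(u)$ for the
function $G(\cdot,u)$, and we always assume the first of the following
hypotheses:
\begin{enumerate}
\item[(H1)] $G:\X \to C(\Omega)$ is continuous, and it is Lipschitz on
  bounded sets for the total variation norm. If $\X = \P$, then
  $\ap{G(u),u} = 0$ for all $u$.
\item[(H2)] $G:\X \to W^{1,\infty}(\Omega)$ is Lipschitz on bounded
  sets for the bounded Lipschitz norm.
\end{enumerate}
Under (H1), Picard iteration gives a unique solution of
\eqref{eq:sel}, which exists as long as its mass is bounded. In total
variation it is $C^1$ in time and depends continuously on $u_0$. It
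satisfies
\begin{equation}
  \label{eq:formula}
  u(t) = e^{\Phi_t} u_0,
  \qquad
  \Phi_t := \int_0^t G(u(s))\,ds.
\end{equation}
Hypothesis (H2) is the setting of \cite{CCC}, where the dependence on
$u_0$ is also continuous in the bounded Lipschitz norm.

\begin{dfn}
  Let $\mu \in \X$, $\mu \neq 0$. We say that $\mu$ is \emph{robust} if
  \eqref{eq:robust} holds for all $u \neq \mu$ in a neighbourhood of
  $\mu$ in $\X$, and \emph{globally robust} if it holds on
  $\X \setminus \{\mu\}$. It is \emph{stable} if for every
  $\theta > 0$ there is $\delta > 0$ such that
  $\norm{u_0 - \mu} \leq \delta$ implies $\norm{u(t) - \mu} \leq \theta$
  for all $t \geq 0$. It is \emph{attracting} if $u(t) \to \mu$ for all
  $u_0$ in a neighbourhood of $\mu$ with
  $\supp \mu \subseteq \supp u_0$. It is \emph{asymptotically stable}
  if it is stable and attracting.
\end{dfn}

The condition on $\supp u_0$ is needed because \eqref{eq:sel}
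preserves supports. For a robust $\mu$ we set
\begin{equation*}
  w := -G(\mu), \qquad Z := \{ x \in \Omega \mid w(x) = 0 \},
\end{equation*}
and call $Z$ the \emph{neutral set}. Taking $u = \mu + s(v - \mu)$ in
\eqref{eq:robust} and letting $s \downarrow 0$ gives
$\ap{w,v} \geq \ap{w,\mu}$ for all $v \in \X$. Moreover
$\ap{w,\mu} = 0$, by (H1) if $\X = \P$ and by taking $v = 0$ and
$v = 2\mu$ if $\X = \M$. Hence $w \geq 0$ and $\supp \mu \subseteq Z$;
in particular $\mu$ is stationary.

The next lemma is the basic estimate of the paper.

\begin{lem}
  \label{lem:average}
  Let $\mu$ be robust, and let $U \subset \X$ be a compact set
  containing $\mu$ such that $D > 0$ on $U \setminus \{\mu\}$.
  \begin{enumerate}
  \item For every $\eta > 0$ there is $\delta > 0$ such that, if
    $\norm{u_0 - \mu} \leq \delta$, $t > 0$ and $u([0,t]) \subseteq U$,
    then
    \begin{equation*}
      \frac1t \int_0^t \norm{u(s) - \mu} ds \leq \eta
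      \qquad \text{and} \qquad
      u(t) \leq u_0 \ \text{ on } \{w \geq \eta\}.
    \end{equation*}
  \item If $u([0,\infty)) \subseteq U$ and
    $\supp \mu \subseteq \supp u_0$, then
    $\frac1t \int_0^t \norm{u(s) - \mu} ds \to 0$ as $t \to \infty$.
  \end{enumerate}
\end{lem}

\begin{proof}
  Since $\frac{d}{dt}|u| = \ap{G(u),u}$, formula \eqref{eq:formula}
  gives
  \begin{align}
    \label{eq:regret1}
    \int_0^t D(u(s))\,ds
    &= \ap{\Phi_t,\mu} - |u(t)| + |u_0|
    \\
    \label{eq:regret2}
    &= \ap{\Phi_t,\mu - u_0} - \ap{e^{\Phi_t} - 1 - \Phi_t, u_0}
    \leq \ap{\Phi_t,\mu - u_0}.
  \end{align}
  The functions $\Phi_t/t$ belong to the closed convex hull
  $\mathcal{K}$ of $G(U)$, which is compact in $C(\Omega)$. As $D$ is
  continuous and $U$ is compact, for each $\eta > 0$ there is $C_\eta$
  such that
  \begin{equation}
    \label{eq:soft}
    \norm{u - \mu} + \norm{G(u) + w}_\infty
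    \leq \eta/2 + C_\eta D(u)
    \qquad (u \in U).
  \end{equation}
  We have $\sup_{g \in \mathcal{K}} \ap{g,\mu - u_0} \to 0$ as
  $u_0 \to \mu$. Thus for small $\delta$, independently of $t$,
  \eqref{eq:regret2} shows that the time average of the left hand side
  of \eqref{eq:soft} is at most $\eta$. In particular
  $\Phi_t \leq (\eta - w)t$, and (i) follows.

  For (ii), take $x \in \supp u_0$ and $\eta > 0$. By equicontinuity
  of $\mathcal{K}$ there is a ball $B$ centred at $x$ such that
  $|u(t)| \geq u_0(B)\, e^{\Phi_t(x) - \eta t}$ for all $t$. The mass
  is bounded, so $\limsup \Phi_t(x)/t \leq 0$. By Fatou's lemma and
  \eqref{eq:regret1} the time average of $D(u)$ tends to zero, and we
  conclude with \eqref{eq:soft}.
\end{proof}

\subsection{An abstract result}

\begin{thm}[Stability of robust measures]
  \label{thm:main}
  Assume {\rm(H1)}. Let $\mu$ be robust, and suppose that every point of
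  $\supp \mu$ is isolated in $Z$. Then $\mu$ is asymptotically
  stable. If moreover $\mu$ is globally robust, then every bounded
  solution with $\supp \mu \subseteq \supp u_0$ converges to $\mu$.
\end{thm}

\begin{proof}
  The support of $\mu$ is compact and discrete, so
  $\mu = \sum_{i=1}^N \mu_i \delta_{x_i}$ with $\mu_i > 0$. Take $R > 0$
  so small that the closed balls $\bar B(x_i,R)$ are disjoint and the
  sets $V_i := \bar B(x_i,R) \cap \Omega$ satisfy
  $V_i \cap Z = \{x_i\}$. For $u \in \X$ let $\rho_i := u(V_i)$, let
  $\rho_0$ be the mass of $u$ outside the $V_i$, and define
  \begin{equation*}
    L(u) := \rho_0
    + \sum_{i=1}^N \Big( \rho_i - \mu_i - \mu_i \log \frac{\rho_i}{\mu_i} \Big).
  \end{equation*}
  This functional is nonnegative, vanishes at $\mu$ and is continuous
  at $\mu$. Also,
  \begin{equation}
    \label{eq:distance}
    \norm{u - \mu}
    \leq \rho_0 + \sum_{i=1}^N |\rho_i - \mu_i|
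    + \sum_{i=1}^N \int_{V_i} |x - x_i|\,du.
  \end{equation}
  Let $U$ be a closed ball of $\X$ centred at $\mu$ such that
  $\rho_i \geq \mu_i/2$ on $U$ for $i = 1,\dots,N$, and $D > 0$ on
  $U \setminus \{\mu\}$. In Steps 1 and 2 we consider a solution up to
  its first exit from $U$.

  \step{Step 1: The masses of the clusters}
  Let $\omega$ be a continuous, increasing modulus of continuity for
  all the functions in $G(U)$, with $\omega(s) \geq s$, and set
  \begin{equation*}
    E(u) := \sum_{i=1}^N \int_{V_i} \omega(|x - x_i|)\,du.
  \end{equation*}
  Since $L$ differs from $|u| - \sum_i \mu_i \log \rho_i$ by a
  constant,
  \begin{equation}
    \label{eq:dL}
    \frac{d}{dt} L(u)
    = -D(u) + \sum_{i=1}^N \frac{\mu_i}{\rho_i}
    \int_{V_i} \big( G(x_i,u) - G(x,u) \big)\,du
    \leq -D(u) + 2E(u).
  \end{equation}

  \step{Step 2: The clusters do not spread}
  Given $\sigma > 0$, choose $s > 0$ with
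  $\omega(s) |u| \leq \sigma/2$ on $U$. On the compact set
  $\bigcup_i (V_i \setminus B(x_i,s))$ the function $w$ is bounded
  below by some $\eta > 0$. By Lemma \ref{lem:average}(i), on this set
  $u(t) \leq u_0$ if $u_0$ is close enough to $\mu$. As $E(u_0) \to 0$
  when $u_0 \to \mu$, for all such data we may also assume that
  \begin{equation}
    \label{eq:spread}
    E(u(t)) \leq \sigma/2 + E(u_0) \leq \sigma.
  \end{equation}

  \step{Step 3: Stability}
  Let $\theta$ be smaller than the radius of $U$. By
  \eqref{eq:distance} there is $\ell > 0$ such that $L(u) \leq \ell$ and
  $E(u) \leq \ell$ together imply $\norm{u - \mu} \leq \theta$. The set
  $U \cap \{L \geq \ell\}$ is at a positive distance from $\mu$, so
  $D \geq 3\sigma$ on it for some $\sigma \in (0,\ell]$. Take $u_0$ so
  close to $\mu$ that $L(u_0) < \ell$ and \eqref{eq:spread} holds with
  this $\sigma$. By \eqref{eq:dL}, $\frac{d}{dt} L < 0$ whenever
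  $L = \ell$. Hence $L \leq \ell$ and $\norm{u(t) - \mu} \leq \theta$ up
  to the exit time, which is therefore infinite.

  \step{Step 4: Attraction}
  Suppose that $\supp \mu \subseteq \supp u_0$. If $u_0$ is close to
  $\mu$, Step 3 allows us to apply Lemma \ref{lem:average}(ii) in
  $U$. If $\mu$ is globally robust and the solution is bounded, we
  apply it in a ball containing the orbit. In both cases
  $u(t_n) \to \mu$ along some sequence of times, and stability gives
  $u(t) \to \mu$.
\end{proof}

\begin{rem}
  \label{rem:weight}
  Let $\X = \M$ and let $\kappa > 0$ be a Lipschitz function. The map
  $u \mapsto \kappa u$ is bi-Lipschitz \cite[Lemma 2.2]{CCC}, and it
  preserves supports and the form of \eqref{eq:sel} and
  \eqref{eq:selmut}. Hence in Theorems \ref{thm:main} and
  \ref{thm:mutation} one may replace $D(u)$ by
  $\ap{\kappa\, G(u),\mu - u}$.
\end{rem}

\subsection{Optimality of the condition}

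We now show that Theorem \ref{thm:main} covers all the pairs $(\mu,Z)$
for which robustness is sufficient.

\begin{thm}
  \label{thm:optimal}
  Let $\mu \in \M$, and let $Z \subseteq \Omega$ be a closed set
  containing $\supp \mu$. Suppose that some point of $\supp \mu$ is not
  isolated in $Z$. Then there is a fitness $G$ on $\M$, satisfying
  {\rm(H1)} and {\rm(H2)}, for which $\mu$ is globally robust, has
  neutral set $Z$, and is not stable.
\end{thm}

\begin{proof}
  We first construct an injective $C^1$ curve $(v_t)_{t \leq 0}$ of
  positive measures carried by $Z$, and a locally Lipschitz curve
  $(h_t)_{t \leq 0}$ in $W^{1,\infty}(\Omega)$, such that
  \begin{equation}
    \label{eq:curve}
    \partial_t v_t = h_t v_t \neq 0,
    \qquad
    \ap{h_t, \mu - v_t} > 0,
    \qquad
    \lim_{t \to -\infty} v_t = \mu.
  \end{equation}
  Fix a smooth function $\beta$ with integral one, vanishing outside
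  $(-1,2)$, with $\beta' > 0$ on $(-1,0)$ and $\beta' < 0$ on $(0,2)$.

  \step{Step 1: The curve when $\supp \mu$ is infinite}
  Take disjoint open balls $B_0, B_1, \dots$ which meet $\supp \mu$, and
  Lipschitz functions $0 \leq \chi_k \leq 1$ which are positive exactly
  on $B_k$. For numbers $\lambda_k \geq 1$ to be chosen, let
  \begin{equation*}
    v_t := \exp\Big( -\sum_{k \geq 0} \lambda_k \beta(t+k) \chi_k \Big) \mu,
    \qquad
    h_t := -\sum_{k \geq 0} \lambda_k \beta'(t+k) \chi_k.
  \end{equation*}
  Then $v_t \to \mu$ as $t \to -\infty$, because
  $\sum_k \mu(B_k) < \infty$. We have
  \begin{equation*}
    \ap{h_t,\mu - v_t}
    = -\sum_{j \geq 0} \lambda_j \beta'(t+j) \ap{\chi_j, \mu - v_t},
    \qquad
    0 \leq \ap{\chi_j,\mu - v_t} \leq |\mu|.
  \end{equation*}
  Given $t \leq 0$, take $k$ with $t + k \in [-1,0]$. The $k$-th term is
  at least $-C\lambda_k$, and all the others are nonnegative. For some
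  $j \in \{k+1,k+2\}$ we have $t + j \in [1/2,3/2]$, and then the $j$-th
  term is at least $c_j \lambda_j$, where $c_j > 0$ depends neither on
  $t$ nor on the $\lambda$'s. Choosing inductively
  $c_j \lambda_j > C \max_{k<j} \lambda_k$ we get
  $\ap{h_t,\mu - v_t} > 0$. This quantity is the derivative of
  $\ap{\log(dv_t/d\mu),\mu} - |v_t|$, so the curve is injective. Finally
  $h_t v_t \neq 0$, since $v_t$ and $\mu$ have the same null sets.

  \step{Step 2: The curve when $\supp \mu$ is finite}
  There are an atom $x_*$ of $\mu$, with mass $\mu_*$, and distinct
  points $y_k \in Z \setminus \supp \mu$ with $y_k \to x_*$. Take
  Lipschitz functions $\chi_k$ equal to $1$ at $y_k$ and to $0$ at the
  other $y_j$ and on $\supp \mu$. Take also a Lipschitz function $\chi$
  equal to $1$ at $x_*$ and at every $y_k$, and to $0$ at the other
  atoms of $\mu$. For $k \geq 0$ define
  \begin{gather*}
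    a_k(t) := 2^{-k} \exp\Big( (k+1) \int_{t+k}^\infty \beta \Big),
    \qquad
    q_k := \frac{a_k}{\sum_j a_j},
    \\
    \gamma(t) := \sum_k (k+1) \beta(t+k) q_k(t) > 0.
  \end{gather*}
  Then $q_k'/q_k = \gamma(t) - (k+1)\beta(t+k)$. We set
  \begin{equation*}
    v_t := \mu + \mu_* \Big( \sum_k q_k(t) \delta_{y_k} - \delta_{x_*} \Big),
    \qquad
    h_t := \gamma(t) \chi - \sum_k (k+1)\beta(t+k) \chi_k,
  \end{equation*}
  so that $\partial_t v_t = h_t v_t$ and
  $\ap{h_t,\mu - v_t} = \mu_* \gamma(t) > 0$. As $t \to -\infty$, $a_k$
  increases to $2^{-k} e^{k+1}$. Thus each $q_k$ tends to zero and
  $v_t \to \mu$. On any bounded time interval $q_k' > 0$ for large $k$,
  so the curve is injective and its derivative does not vanish.

  \step{Step 3: The fitness}
  For $j \geq 0$ let $\C_j$ be the compact set
  $\{v_t \mid t \leq -j\} \cup \{\mu\}$. On the arc
  $\{v_t \mid -j \leq t \leq 0\}$ the map $v_t \mapsto t$ is Lipschitz,
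  since the curve is an injective immersion. We extend it to a
  Lipschitz map $\tau_j: \M \to [-j,0]$. Let $(\psi_n)_{n \geq 1}$ be
  dense, for the uniform norm, in the unit ball of
  $W^{1,\infty}(\Omega)$, and define
  \begin{align*}
    G_0(u) &:= \dist(u,\C_0) \sum_n 2^{-n} \ap{\psi_n,\mu - u} \psi_n,
    \\
    G_j(u) &:= \dist(u,\C_j)\, \ap{h_{\tau_j(u)},\mu - u}_+ \, h_{\tau_j(u)}
    \qquad (j \geq 1).
  \end{align*}
  These maps satisfy (H2) and vanish at $\mu$. Choose
  $0 < \sigma_j \leq 2^{-j}$ so that $\sigma_j G_j$ has Lipschitz
  constant at most $2^{-j}$ on the ball of radius $j$ about $\mu$. Then
  \begin{equation*}
    G(u) := -\dist(\cdot,Z) + \sum_{j \geq 0} \sigma_j G_j(u)
  \end{equation*}
  satisfies (H1) and (H2), and $w = \dist(\cdot,Z)$. Every term gives a
  nonnegative contribution to $D(u)$. That of $G_0$ is positive if
  $u \notin \C_0$, and that of $G_j$ is positive if $u = v_t$ and
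  $j > |t|$. Hence $\mu$ is globally robust. On $Z$ we have
  $G(v_t) = \lambda(t) h_t$ with $\lambda$ continuous and positive. After
  a change of time the curve is therefore a solution of
  \eqref{eq:sel}, and it leads from points arbitrarily close to $\mu$
  to $v_0 \neq \mu$.
\end{proof}

\subsection{Small mutation rates}

We turn to equation \eqref{eq:selmut} on $\X = \M$, and write
$\Gamma u := \int \Gamma(\cdot,y)\,du(y)$. Let
$\mu = \sum_{i=1}^N \mu_i \delta_{x_i}$ with $\mu_i > 0$. We assume that
for some $c_0, R_0, p > 0$:
\begin{enumerate}
\item[(H3)] $b \geq 0$ is a bounded Borel function, and
  $\Gamma(\cdot,y)$ is a Borel family of positive measures of bounded
  mass. Moreover $\Gamma(B(x_i,s),y) \geq c_0 s^p$ whenever
  $0 < s \leq R_0$ and $|y - x_i| \leq R_0$.
\item[(H4)] $w(x) \geq c_0 \dist(x,\supp \mu)^2$ on $\Omega$, and
  $D(u) \geq c_0 \norm{u - \mu}^2$ for $u$ near $\mu$.
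\end{enumerate}
The lower bound in (H3) holds if the $x_i$ are interior points and
$\Gamma$ has a density bounded below near each $(x_i,x_i)$. Hypothesis
(H4) is a nondegenerate form of robustness; see Theorem
\ref{thm:matrix}.

\begin{thm}[Stability under mutations]
  \label{thm:mutation}
  Assume {\rm(H1)--(H4)}. There are $\delta, \eps_0, C > 0$ such that, if
  $0 < \eps \leq \eps_0$ and $\norm{u_0 - \mu} \leq \delta$, the solution
  of \eqref{eq:selmut} is global and satisfies
  \begin{align*}
    \norm{u(t) - \mu}^2 &\leq C \big( \norm{u_0 - \mu} + \eps^{1/4} \big)
    && (t \geq 0),
    \\
    \norm{u(t) - \mu}^2 &\leq C \eps^{1/4}
    && (t \geq 1/\eps).
  \end{align*}
\end{thm}

\begin{proof}
  We use $V_i$, $\rho_i$, $L$ and $U$ as in the proof of Theorem
  \ref{thm:main}, with $R \leq R_0$. We take $U$ so small that (H4)
  holds on it and $\norm{G(u) + w}_\infty \leq c_0 R^2/2$. It is enough
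  to prove the estimates up to the first exit from $U$, since for
  small $\delta$ and $\eps_0$ they prevent this exit. The constants
  below do not depend on $\eps$, $u_0$ or time, and $\eps$ is always
  assumed small. We set
  \begin{equation*}
    \Lambda := \log(1/\eps), \quad
    \alpha_0 := \norm{u_0 - \mu} + \eps, \quad
    \alpha_* := \eps^{1/4}, \quad
    T := \eps^{-1/3}.
  \end{equation*}

  \step{Step 1: Static estimates}
  Let $\nu := u - \mu$, $W := \ap{w,u}$ and $g := G(u) + w$. Then
  $\norm{g}_{1,\infty} \leq C\norm{\nu}$ and $D = W - \ap{g,\nu}$. Hence
  $|D - W| \leq C\norm{\nu}^2$, and $W \leq CD$ by (H4). We also have
  $\rho_0 \leq CW \leq C\norm{\nu}$. Testing $\nu$ against a Lipschitz
  function equal to $1$ on $V_i$ and to $0$ on the other $V_j$ gives
  $|\rho_i - \mu_i| \leq C\norm{\nu}$, so that
  $L \leq C(W + \norm{\nu}^2)$. Conversely, \eqref{eq:distance} and the
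  Cauchy--Schwarz inequality give $\norm{\nu}^2 \leq C(W + L)$. In
  summary,
  \begin{equation}
    \label{eq:equiv}
    c_0 \norm{\nu}^2 \leq D \leq C\norm{\nu},
    \qquad
    c\,(W + L) \leq D \leq C(W + L).
  \end{equation}
  Moreover, for $x \in V_i$,
  \begin{equation}
    \label{eq:pointwise}
    |G(x,u) - G(x_i,u) + w(x)| = |g(x) - g(x_i)| \leq C \sqrt{w(x) D}.
  \end{equation}

  \step{Step 2: Growth of each trait}
  Integrating \eqref{eq:pointwise} on $V_i$ we find
  \begin{equation}
    \label{eq:logrho}
    \Big| \frac{d}{dt} \log \rho_i - G(x_i,u) \Big|
    \leq C \big( W + \sqrt{WD} + \eps \big).
  \end{equation}
  Since $\frac{d}{dt}|u| = \ap{G(u),u} + O(\eps)$, this gives
  \begin{equation}
    \label{eq:dL2}
    \frac{d}{dt} L \leq -D + C \big( W + \sqrt{WD} + \eps \big)
    \leq -cL + C(W + \eps).
  \end{equation}
  Duhamel's formula for \eqref{eq:selmut} reads
  \begin{equation}
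    \label{eq:duhamel}
    u(t) = P_{0,t}\, u_0 + \eps \int_0^t P_{s,t}\, \Gamma u(s)\,ds,
    \qquad
    P_{s,t} := \exp \int_s^t (G(u) - \eps b).
  \end{equation}
  On $V_i$ we have $G(x,u) \leq G(x_i,u) - w(x)/2 + CD$ by
  \eqref{eq:pointwise}. Outside the $V_i$ we have $G(u) \leq -w/2$ by
  the choice of $U$. Using \eqref{eq:logrho} and the upper and lower
  bounds on $\rho_i$, we obtain on all of $\Omega$
  \begin{equation}
    \label{eq:propagator}
    P_{s,t} \leq C e^{-w(t-s)/2 + A(s,t)},
    \qquad
    A(s,t) := C_1 \int_s^t \big( D(u(\tau)) + \eps \big)\,d\tau.
  \end{equation}

  \step{Step 3: Two entropy bounds}
  We claim that for $0 \leq s \leq t$,
  \begin{equation}
    \label{eq:budget}
    A(0,t) \leq C_2\, \alpha_0\, t,
    \qquad
    A(s,t) \leq C\Lambda + C\eps(t-s).
  \end{equation}
  From $u(t) \geq P_{0,t} u_0$ and $e^a \geq 1 + a$ we get
  $|u(t)| - |u_0| \geq \ap{\Phi_t,u_0} - C\eps t$. As in
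  \eqref{eq:regret2}, it follows that
  $\int_0^t D \leq \ap{\Phi_t,\mu - u_0} + C\eps t$. This is the first
  bound, because $\norm{\Phi_t}_{1,\infty} \leq Ct$. For the second, let
  $n_i(t)$ be the mass of $u(t)$ in $B(x_i,\eps)$. By (H2) and (H3),
  \begin{equation*}
    n_i' \geq \big( G(x_i,u) - C\eps \big) n_i + c\,\eps^{p+1}.
  \end{equation*}
  Hence $c\,\eps^{p+1} \leq n_i \leq C$ at all times larger than $1$, and
  \begin{equation*}
    \int_s^t G(x_i,u)\,d\tau \leq C\Lambda + C\eps(t-s).
  \end{equation*}
  This holds first for $s \geq 1$, and then for $s \geq 0$ since $G$ is
  bounded on $U$. We multiply by $\mu_i$, sum over $i$, and subtract
  $\int_s^t \ap{G(u),u}$, which is $O(1 + \eps(t-s))$. This proves the
  second bound.

  Since $\alpha_* T = \eps^{-1/12}$ is much larger than $\Lambda$,
  \eqref{eq:propagator} and \eqref{eq:budget} imply
  \begin{equation}
    \label{eq:forget}
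    P_{s,t} \leq C e^{-\alpha_*(t-s)/4}
    \quad \text{on } \{w \geq \alpha_*\},
    \quad \text{if } t - s \geq T.
  \end{equation}

  \step{Step 4: One amplification}
  We say that a time $t_1$ is \emph{$\alpha$-quiet} if
  $\alpha \geq \alpha_*$, if $D \leq \alpha$ on
  $[t_1 - T,t_1] \cap [0,\infty)$, and if either $t_1 \geq T$ or
  $\alpha \geq \alpha_0$. We claim that there is a constant $M \geq 1$
  with the following property:
  \begin{equation}
    \label{eq:stage}
    \text{if $t_1$ is $\alpha$-quiet, $t_2 \geq t_1$ and
      $A(t_1,t_2) \leq \Lambda/4$, then $t_2$ is $M\alpha$-quiet.}
  \end{equation}
  Take $t \in [t_1,t_2]$, and let $F := \{w \geq M_0 \alpha\}$ with
  $M_0 := 1 + 4C_1 + 2C_2$. The complement of $F$ contributes at most
  $C\alpha$ to $W(t)$. On $F$ we split \eqref{eq:duhamel} into three
  parts.

  The initial datum contributes at most
  $Ce^{-\alpha_* T/4} \leq C\alpha_*$ if $t_1 \geq T$, by
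  \eqref{eq:forget}. Otherwise $\alpha \geq \alpha_0$, so $P_{0,t} \leq C$
  on $F$ by the first bound in \eqref{eq:budget}, and the contribution
  is at most $C\ap{w,u_0} \leq C\alpha_0$.

  The mutants born at times $s \leq t - T$ contribute at most
  $C\eps/\alpha_* \leq C\alpha_*$, again by \eqref{eq:forget}.

  For the remaining times we have $s \geq t_1 - T$, and therefore
  \begin{equation*}
    A(s,t) \leq \Lambda/4 + 2C_1 \alpha\, (t_1 - s)_+ .
  \end{equation*}
  By \eqref{eq:propagator}, $P_{s,t} \leq C\eps^{-1/4}$ on $F$. These
  mutants contribute at most
  $C\eps^{3/4} T = C\eps^{5/12} \leq C\alpha_*$.

  Thus $W \leq C\alpha$ on $[t_1,t_2]$. As $L(t_1) \leq C\alpha$,
  inequality \eqref{eq:dL2} gives $L \leq C\alpha$ on this interval, and
  \eqref{eq:stage} follows from \eqref{eq:equiv}.

  \step{Step 5: Conclusion}
  By \eqref{eq:budget}, every interval of length at most $1/\eps$ splits
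  into at most $J$ intervals on which $A \leq \Lambda/4$, with $J$
  independent of $\eps$. Hence, if $t_0$ is $\alpha$-quiet, then
  $D \leq M^J \alpha$ on $[t_0,t_0 + 1/\eps]$. The time $0$ is
  $(C\alpha_0 + \alpha_*)$-quiet, which proves the first estimate of the
  theorem for $t \leq 1/\eps$.

  Now let $t \geq 1/\eps$. The interval $[t - 1/\eps,t]$ contains at
  least $\eps^{-2/3}/2$ non-overlapping intervals of length $T$. The
  function $s \mapsto D(u(s))$ is uniformly Lipschitz, so its integral
  over any of these on which it exceeds $\alpha_*$ somewhere is at least
  $c\,\alpha_*^2$. If this happened on all of them, we would have
  $A(t - 1/\eps,t) \geq c\,\eps^{-1/6}$, contradicting
  \eqref{eq:budget}. So $[t - 1/\eps,t]$ contains an $\alpha_*$-quiet
  time, and $D(u(t)) \leq M^J \alpha_*$. By \eqref{eq:equiv} the proof is
  complete.
\end{proof}

We have made no attempt to optimize the exponent $1/4$.

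%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Application to particular models}

\subsection{The replicator equation}

Let $\pi \in C(\Omega \times \Omega)$, where $\pi(x,y)$ is the payoff of
the trait $x$ against the trait $y$. We extend $\pi$ bilinearly to
measures. The replicator equation is
\begin{equation}
  \label{eq:replicator}
  \partial_t u = \big( \pi(x,u) - \pi(u,u) \big) u,
  \qquad u \in \P,
\end{equation}
and it satisfies (H1). Here $D(u) = \pi(\mu,u) - \pi(u,u)$, so
robustness is exactly the condition of \cite{OR}, and $Z$ is the set of
pure best replies to $\mu$. The conjecture of Oechssler and Riedel
states that every robust measure is asymptotically stable. The
following theorem gives the part of it that is true.

\begin{thm}
  \label{thm:replicator}
  Let $\pi$ be continuous and let $\mu$ be robust.
  \begin{enumerate}
  \item If every point of $\supp \mu$ is isolated among the pure best
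    replies to $\mu$, then $\mu$ is asymptotically stable. This
    applies whenever there are finitely many pure best replies.
  \item In all cases, for every $\theta > 0$ there is $\delta > 0$ such
    that $\norm{u_0 - \mu} \leq \delta$ implies
    \begin{equation*}
      \frac1t \int_0^t \norm{u(s) - \mu} ds \leq \theta
      \qquad (t > 0).
    \end{equation*}
    If in addition $\supp \mu \subseteq \supp u_0$, these averages tend
    to zero as $t \to \infty$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Point (i) is Theorem \ref{thm:main}. For (ii), write $\nu = u - \mu$,
  so that $D(u) = \ap{w,u} - \pi(\nu,\nu)$. If $u \neq \mu$ is carried by
  $Z$, then $D(\mu + s\nu) = s^2 D(u)$, and taking $s$ small shows that
  $D(u) > 0$. The set $\{u \in \P \mid D(u) \leq 0\} \setminus \{\mu\}$
  is compact by robustness, and we have just seen that it contains no
  measure carried by $Z$. Hence $\ap{w,u} > \sigma$ on it for some
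  $\sigma > 0$. We may therefore apply Lemma \ref{lem:average} with
  \begin{equation*}
    U := \{ u \in \P \mid \ap{w,u} \leq \sigma \},
    \qquad
    \eta := \min\{\theta,\sigma/2\}.
  \end{equation*}
  Up to the exit time it gives
  $\ap{w,u(t)} \leq \eta + \ap{w,u_0} < \sigma$, if $u_0$ is close to
  $\mu$. So the solution never leaves $U$, and both statements follow
  from the lemma.
\end{proof}

\subsection{Two polynomial games}

The fitness in Theorem \ref{thm:optimal} does not come from a
payoff. We now show that the conjecture itself fails, both for
stability and for attraction.

\begin{thm}
  \label{thm:counter}
  In each of the following games the Dirac mass $\delta_0$ at the origin
  is globally robust.
  \begin{enumerate}
  \item Let $\Omega = [0,1]$ and $\pi(x,y) = 2x^2 y - 3xy^2$. Then
    $\delta_0$ is not stable. There are solutions which start
    arbitrarily close to $\delta_0$ and pass arbitrarily close to
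    $\delta_1$.
  \item Let $\Omega = \{(x,z) \mid 0 \leq z \leq x \leq 1\}$ and
    \begin{equation*}
      \pi\big((x,z),(y,z')\big) = 2x^6 y^3 - 3x^3 y^6 - (zy - z'x)^2.
    \end{equation*}
    Then $\delta_0$ is not attracting. Each of its neighbourhoods
    contains a measure of full support whose solution does not
    converge to $\delta_0$.
  \end{enumerate}
\end{thm}

\begin{proof}
  Let $m_k := \int x^k\,du$. In the first game $D(u) = m_1 m_2$, and in
  the second $D(u) \geq m_3 m_6$. Both are positive unless
  $u = \delta_0$.

  \step{Step 1: Backward orbits in the first game}
  Let $v \in \P$ have finite support, with least point $a > 0$, and
  suppose that $q := m_2/m_1$ is smaller than $4a/3$ at $v$. We claim
  that the solution through $v$ tends to $\delta_a$ as $t \to -\infty$.
  Indeed,
  \begin{equation*}
    \partial_x G(x,u) = m_1 (4x - 3q),
  \end{equation*}
  so $G(u)$ is increasing on $[a,1]$ while $q < 4a/3$. The derivative of
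  $q$ is the covariance of $x$ and $G(u)$ under the probability measure
  $xu/m_1$, which is then nonnegative. Thus $q(t) \leq q(0)$ for all
  $t \leq 0$. For any other point $x$ of the support and all $t \leq 0$,
  \begin{equation*}
    \frac{d}{dt} \log \frac{u(\{x\})}{u(\{a\})}
    = G(x,u) - G(a,u) \geq a \big( 4a - 3q(0) \big)(x - a) > 0,
  \end{equation*}
  and the claim follows.

  \step{Step 2: Proof of {\rm(i)}}
  Fix $\theta \in (0,1/2)$ and let $a_k := (4/5)^k$. We construct
  $v_k \in \P$ with support $\{a_0,\dots,a_k\}$ and
  $v_k(\{1\}) \geq 1 - \theta$, whose solution tends to $\delta_{a_k}$ as
  $t \to -\infty$. Start with $v_0 := \delta_1$. Along the solution
  through $v_k$ we have $q \to a_k$, so at some negative time
  $q < \frac{16}{15} a_k = \frac43 a_{k+1}$. By continuous dependence
  the same holds, at the same time, for the solution through
  \begin{equation*}
    v_{k+1} := (1 - \eta_k) v_k + \eta_k \delta_{a_{k+1}},
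  \end{equation*}
  provided $\eta_k \in (0,2^{-k-1}\theta)$ is small enough. By Step 1
  this solution tends to $\delta_{a_{k+1}}$ as $t \to -\infty$, which
  completes the induction. Since $a_k \to 0$, (i) is proved.

  \step{Step 3: Late excursions in the second game}
  Let $\mathcal{F}$ be the set of finitely supported probability
  measures which do not charge the origin. We claim that for every
  $n$, any $v \in \mathcal{F}$ can be approximated in total variation
  by elements of $\mathcal{F}$ whose solution satisfies
  $m_1(t) > 1/2$ at some time $t \geq n$.

  Let $S := \supp v$, and choose $c \in [0,1]$ such that the ray $z = cx$
  does not meet $S$. Set $y_j := a_j^{1/3}$ and
  $\zeta_j := (y_j,cy_j)$. For $k$ large enough, for all $\xi \in S$ and
  all probability measures $v'$ on $S$,
  \begin{equation}
    \label{eq:takeover}
    \pi(\xi,\zeta_k) < \pi(\zeta_k,\zeta_k),
    \qquad
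    \pi(v',v') < \pi(\zeta_k,v').
  \end{equation}
  The first inequality holds because, for $\xi = (x,z)$, the right hand
  side exceeds the left by at least $y_k^2 (z - cx)^2 - 3y_k^3$. The
  second holds because $\zeta_k \to 0$ and $D(v')$ is bounded below by
  a positive constant. For a solution of the form
  $u = p\,v' + (1-p)\delta_{\zeta_k}$, with $v' = v'(t)$ carried by $S$,
  \begin{equation*}
    \frac{d}{dt} \log \frac{p}{1-p}
    = p \big( \pi(v',v') - \pi(\zeta_k,v') \big)
    + (1-p) \big( \pi(v',\zeta_k) - \pi(\zeta_k,\zeta_k) \big).
  \end{equation*}
  By \eqref{eq:takeover} this is bounded above by a negative
  constant. So by moving an arbitrarily small fraction of $v$ to
  $\zeta_k$ we obtain a measure $\tilde v$ whose solution converges to
  $\delta_{\zeta_k}$.

  Now regard \eqref{eq:replicator} as an ordinary differential equation
  for signed measures of total mass one on
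  $S \cup \{\zeta_0,\dots,\zeta_k\}$. On the ray, the game is that of (i)
  in the variable $x^3$. The equilibrium $\delta_{\zeta_k}$ is hyperbolic:
  its eigenvalues $\pi(\xi,\zeta_k) - \pi(\zeta_k,\zeta_k)$ are negative
  for $\xi \in S$, and equal to $a_k (a_j - a_k)(2a_j - a_k) > 0$ for
  $\xi = \zeta_j$, $j < k$. Its stable manifold contains $\tilde v$. Its
  unstable manifold contains the copy $v^*$ on the ray of the measure
  $v_k$ of Step 2, for which $m_1 > 1/2$. By the Hartman--Grobman
  theorem there are points arbitrarily close to $\tilde v$ whose orbits
  pass arbitrarily close to $v^*$, at arbitrarily late times. These
  points are positive measures, since the flow preserves the sign of
  each mass and every trait is charged by $\tilde v$ or by $v^*$. This
  proves the claim.

  \step{Step 4: Proof of {\rm(ii)}}
  Let $(\xi_n)$ be dense in $\Omega \setminus \{0\}$. Any neighbourhood
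  of $\delta_0$ contains a closed total variation ball $\mathcal{B}_0$
  of $\P$ centred at an element of $\mathcal{F}$. By Step 3 and
  continuous dependence we find inductively closed balls
  $\mathcal{B}_n \subseteq \mathcal{B}_{n-1}$, centred in $\mathcal{F}$
  and with radii tending to zero, such that every
  $u_0 \in \mathcal{B}_n$ charges $\xi_n$ and its solution has
  $m_1 > 1/2$ at some time $t_n \geq n$. The measure in their
  intersection has full support, and its solution does not converge to
  $\delta_0$.
\end{proof}

\subsection{A selection-mutation model with a competition kernel}

Finally we consider the model of \cite{ccdr} and \cite[Section
3.2]{CCC}. It is equation \eqref{eq:selmut} with
\begin{equation}
  \label{eq:LV}
  G(x,u) = r(x) - \int_\Omega K(x,y)\,du(y),
\end{equation}
where $r$ is the difference between the birth and death rates, $b$ is
the birth rate, and $\Gamma(\cdot,y)$ is $b(y)$ times the distribution
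of the mutant offspring of $y$. We take $r \in C^3(\R^d)$ and
$K \in C^3(\R^{2d})$, so (H1) and (H2) hold. Stability can then be
checked on a single quadratic form.

\begin{thm}
  \label{thm:matrix}
  Let $\mu = \sum_{i=1}^N \mu_i \delta_{x_i}$, with $\mu_i > 0$ and $x_i$
  in the interior of $\Omega$. Assume that $w = -G(\mu)$ vanishes at
  the $x_i$ and is positive elsewhere in $\Omega$, and that the Hessians
  $H_i := \nabla^2 w(x_i)$ are positive definite. Assume also that the
  form
  \begin{equation*}
    Q(a,\xi) := \sum_i \frac{\xi_i \cdot H_i \xi_i}{2\mu_i}
    + \sum_{i,j} (a_i + \xi_i \cdot \nabla_x)(a_j + \xi_j \cdot \nabla_y)
    K(x_i,x_j)
  \end{equation*}
  is positive definite on $\R^N \times \R^{dN}$. Then {\rm(H4)}
  holds. Consequently $\mu$ is asymptotically stable for $\eps = 0$, and
  under {\rm(H3)} the conclusion of Theorem {\rm\ref{thm:mutation}}
  holds.
\end{thm}

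\begin{proof}
  The lower bound on $w$ is clear. Given $\theta > 0$, choose the radius
  of the $V_i$ so that
  $w(x) \geq \frac{1-\theta}{2} (x - x_i) \cdot H_i (x - x_i)$ on
  $V_i$. With $\nu = u - \mu$ and $W = \ap{w,u}$, set
  \begin{equation*}
    a_i := \rho_i - \mu_i, \qquad \xi_i := \int_{V_i} (x - x_i)\,du.
  \end{equation*}
  For $u$ near $\mu$, testing $\nu$ against Lipschitz functions gives
  $|a| + |\xi| \leq C\norm{\nu}$, and \eqref{eq:distance} gives
  $\norm{\nu}^2 \leq C(W + |a|^2)$. Taylor's formula shows that
  \begin{equation*}
    \ap{\psi,\nu} = \sum_i (a_i + \xi_i \cdot \nabla) \psi(x_i)
    + O\big( \norm{\psi}_{C^2} W \big).
  \end{equation*}
  We apply this first in $x$ and then in $y$ to the double integral in
  $D(u) = W + \iint K\,d\nu\,d\nu$. Both test functions have $C^2$ norm
  at most $C\norm{\nu}$, so this integral equals the second sum in
  $Q(a,\xi)$ up to an error $O(\norm{\nu} W)$. By the Cauchy--Schwarz
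  inequality,
  $W \geq (1-\theta) \sum_i \xi_i \cdot H_i \xi_i / (2\rho_i)$. Hence for
  $u$ close enough to $\mu$,
  \begin{equation*}
    D(u) \geq \theta W + Q(a,\xi)
    - 4\theta \sum_i \frac{\xi_i \cdot H_i \xi_i}{2\mu_i}.
  \end{equation*}
  If $\theta$ is small, depending only on $Q$ and the $H_i/\mu_i$, the
  right hand side is at least $c\,(W + |a|^2)$. This proves (H4).
\end{proof}

For a single Dirac mass we obtain a necessary and sufficient
condition. Assume $K > 0$, and let
\begin{equation*}
  n(y) := \frac{r(y)}{K(y,y)},
  \qquad
  f(x,y) := r(x) - K(x,y)\, n(y)
\end{equation*}
be the equilibrium size of a population with trait $y$ and the
invasion fitness of $x$ in it. Subscripts denote derivatives at the
point $(x_*,x_*)$.

\begin{thm}
  \label{thm:dirac}
  Let $x_*$ be an interior point of $\Omega$ with $r(x_*) > 0$, and let
  $\mu = n(x_*) \delta_{x_*}$. Assume that the matrices $f_{xx}$ and
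  $f_{yy}$ are invertible, and that $f(\cdot,x_*)$ does not attain a
  maximum equal to zero at any point other than $x_*$. Then $\mu$ is
  asymptotically stable for $\eps = 0$ if and only if
  \begin{equation}
    \label{eq:ESSNIS}
    f(x,x_*) < 0 \ \text{ for all } x \in \Omega \setminus \{x_*\},
    \qquad
    f_{yy} \text{ is positive definite}.
  \end{equation}
  In this case, under {\rm(H3)}, the conclusion of Theorem
  {\rm\ref{thm:mutation}} holds.
\end{thm}

\begin{proof}
  Suppose that $\mu$ is asymptotically stable. If $f(x,x_*) > 0$ for
  some $x$, an atom at $x$ grows exponentially as long as $u$ is near
  $\mu$, which is impossible. This gives the first condition. It
  implies $f_x = 0$, and then $f_y = 0$ because $f(y,y) = 0$. If
  $f_{yy}$ had a negative eigenvalue, there would be points $y$
  arbitrarily close to $x_*$ with $f(x_*,y) < 0$. The measure
  $n(y)\delta_y$ would be a sink for the system with the two traits $y$
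  and $x_*$, with eigenvalues $-r(y)$ and $f(x_*,y)$. It would attract
  data which charge $x_*$ and are arbitrarily close to $\mu$, a
  contradiction.

  Conversely, assume \eqref{eq:ESSNIS}. Then $H := -f_{xx}$ is positive
  definite. We use Remark \ref{rem:weight} with
  $\kappa(y) = e^{k \cdot (y - x_*)}$ and $k = (K_y - K_x)/K$, where $K$
  is evaluated at $(x_*,x_*)$. This replaces $K(x,y)$ by
  $K(x,y)/\kappa(y)$, leaves $f$ and $\mu$ unchanged, and preserves
  (H3). We may therefore assume that $K_x = K_y$. Since
  $\nabla r(x_*) = n(x_*) K_x$, we have
  $\nabla n(x_*) = -n(x_*) K_y/K$, and so
  \begin{equation*}
    f_{xy} = -n(x_*) \big( K_{xy} - K_x \otimes K_y / K \big).
  \end{equation*}
  Differentiating $f(y,y) = 0$ twice gives
  $\xi \cdot f_{yy} \xi = \xi \cdot H \xi - 2\, \xi \cdot f_{xy} \xi$.
  Therefore
  \begin{equation*}
    Q(a,\xi) = \frac{(Ka + \xi \cdot K_x)^2}{K}
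    + \frac{\xi \cdot f_{yy}\, \xi}{2 n(x_*)},
  \end{equation*}
  which is positive definite, and Theorem \ref{thm:matrix} applies.
\end{proof}

The two conditions in \eqref{eq:ESSNIS} say that $x_*$ is uninvadable
and is a neighbourhood invader strategy in the sense of Apaloo
\cite{Apaloo}. Their role for populations supported near $x_*$ is known
\cite{ES,CH,CHR}. The new content of Theorem \ref{thm:dirac} is that
they suffice in a full neighbourhood for the bounded Lipschitz
distance, also in the presence of mutations.

\begin{rem}
  The instability in Theorem \ref{thm:counter} also occurs in the
  competition model \eqref{eq:LV}. On $[0,1]$ take $r = 1$ and the
  positive kernel $K(x,y) = 1 - 2x^2 y + 3xy^2$. Then
  $D(u) = (1 - |u|)^2 + m_1 m_2$ for $\mu = \delta_0$, so $\delta_0$ is
  globally robust. The mass of a nonzero solution stays bounded above
  and away from zero, and $u/|u|$ solves the game of Theorem
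  \ref{thm:counter}(i) in the time variable $\int_0^t |u|$. Hence
  $\delta_0$ is not stable.
\end{rem}

\end{document}
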